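\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,enumitem}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand*\defn{\textbf}
\newcommand*\cC{\mathsf{C}}
\newcommand*\cD{\mathsf{D}}
\newcommand*\cE{\mathsf{E}}
\newcommand*\cJ{\mathsf{J}}
\newcommand*\cK{\mathsf{K}}
\newcommand*\cS{\mathsf{S}}
\newcommand*\Set{\mathsf{Set}}
\newcommand*\Ind{\mathsf{Ind}}
\newcommand*\Sind{\mathsf{Sind}}
\newcommand*\Rec{\mathsf{Rec}}
\newcommand*\El{\mathsf{El}}
\newcommand*\op{\mathsf{op}}
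\newcommand*\yo{\mathsf{y}}
\newcommand*\dd{\mathfrak{d}}
\newcommand*\eps{\varepsilon}
\newcommand*\rrto{\rightrightarrows}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{On sifted colimits in the absence of pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the decomposition of sifted colimits into filtered colimits and reflexive coequalizers to all categories with a weak interpolation property.
This covers both Chen's theorem for categories with pullbacks and the theorem of Adámek--Rosický for categories with finite coproducts, and holds under every regular cardinality bound, including $\omega$.
We then determine what is needed when there is no hypothesis on the category.
We construct countable sifted categories $\cS_f$, indexed by nondecreasing sequences $f$ of positive integers, such that every sifted colimit is a filtered colimit of $\cS_f$-shaped colimits.
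A family of these shapes suffices exactly when its indices form a dominating family.
No other choice of shapes is more economical: the least number of countable sifted shapes which generate all sifted colimits together with the filtered ones is the dominating number $\dd$.
Finally, the countable categories for which reflexive coequalizers suffice do not form a Borel class.
\end{abstract}

\section{Introduction}

A nonempty category is \defn{sifted} if, for any two of its objects, the cospans on them form a connected category.
Small sifted categories index exactly the colimits that commute with finite products of sets, and so they do for algebraic theories what filtered categories do for finite-limit theories; see \cite{AR01}, \cite{ARV11}.

Filtered colimits and reflexive coequalizers are sifted, and in many categories they account for all sifted colimits.
For an infinite regular cardinal $\kappa \le \infty$, consider the following full subcategories of $[\cC^\op,\Set]$, each of which is the free cocompletion of $\cC$ under the colimits named \cite[5.35]{Kel82}:
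\begin{align*}
\Sind_\kappa(\cC) &:= \text{closure of the representables under $\kappa$-small sifted colimits},\\
\Ind_\kappa(\cC) &:= \text{closure of the representables under $\kappa$-small filtered colimits},\\
\Rec(\cC) &:= \text{closure of the representables under reflexive coequalizers}.
\end{align*}
Here ``$\infty$-small'' means small, and the subscript $\infty$ is omitted.
The decomposition in question says that the canonical comparison is an equivalence
\begin{equation}\label{eq:decomp}
\Sind_\kappa(\cC) \simeq \Ind_\kappa(\Rec(\cC)).
\end{equation}
For $\kappa=\infty$, this is due to Adámek--Rosický \cite[2.3(2)]{AR01} when $\cC$ has finite coproducts, and to Adámek--Rosický--Vitale \cite[5.1]{ARV01} when $\cC$ is complete.
Chen \cite[Theorem~5.1]{Che21} proved it for every uncountable $\kappa$ when $\cC$ has pullbacks.
It fails in general \cite[2.3(4)]{AR01}, \cite[\S1]{ARV10}: the joint coequalizer of two reflexive pairs is a finite sifted colimit which need not decompose in this way.
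Recently, Kawase \cite{Kaw26} found a small $\cC$ for which $\Sind(\cC)$ is not even finitely accessible.
Two questions remain.
How little must be assumed about $\cC$ to obtain \eqref{eq:decomp}?
And if nothing is assumed, which shapes, possibly infinite and used repeatedly, can take the place of reflexive coequalizers?

Our first main result, Theorem~\ref{thm:main}, proves \eqref{eq:decomp} for all regular $\omega\le\kappa\le\infty$ and all categories with a property that we call \emph{eventual interpolation}.
This property holds if $\cC$ has weak pullbacks, or if its slices have weak binary coproducts, or more generally if any two cones over a cospan map to a common cone.
The theorem therefore contains the three positive results above.
Its combinatorial part, in Section~\ref{sec:graphs}, adapts Chen's arguments about reflexive graphs.

Our second main result answers the second question, with an optimal bound.
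In Section~\ref{sec:shapes} we build a countable sifted category $\cS_f$ for each nondecreasing sequence $f$ of positive integers, which prescribes the lengths of the zigzags witnessing siftedness.
Theorem~\ref{thm:general} shows that for \emph{every} $\cC$ and uncountable $\kappa$, each object of $\Sind_\kappa(\cC)$ is a $\kappa$-small filtered colimit of $\cS_f$-shaped colimits of representables.
It also shows that one may restrict $f$ to a family $\mathcal F$ if and only if $\mathcal F$ is dominating.
Thus $\dd$ shapes suffice, where $\aleph_1\le\dd\le 2^{\aleph_0}$ is the dominating number.
Conversely, by Theorem~\ref{thm:lower}, sifted shapes with fewer than $\dd$ morphisms in total never suffice, however often they are iterated with filtered colimits.
In particular, \eqref{eq:decomp} cannot be repaired by allowing all finite sifted colimits, or any countable list of countable ones.
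The counterexamples are categories of sets labelled by real intervals, studied in Section~\ref{sec:intervals}.

We do not claim that eventual interpolation is necessary for \eqref{eq:decomp}.
It is a well-foundedness condition, and Theorem~\ref{thm:nonborel} shows that an exact criterion cannot be logically simpler: the countable categories satisfying \eqref{eq:decomp} for $\kappa=\infty$ do not form a Borel, or even an analytic, class.
So no first-order theory characterizes them.

\section{Reflexive graphs and interpolation}
\label{sec:graphs}

Categories are locally small, and the shapes of colimits are small, although we also apply the word ``sifted'' to large categories.
A category is $\kappa$-small if it has fewer than $\kappa$ morphisms, and ``countable'' includes finite.
We write $\yo$ for the Yoneda embedding and $\El(\phi)=\yo\downarrow\phi$ for the category of elements of a presheaf $\phi$.

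As in \cite[\S2]{Che21}, a \defn{graph} on $X$ is a parallel pair $p,q:G\rrto X$.
It is \defn{reflexive} if $p$ and $q$ have a common section, and it is \defn{contained} in $s,t:H\rrto X$ if $(p,q)=(sk,tk)$ for some $k:G\to H$.
A \defn{contraction} of $(p,q)$ of \defn{length} $n\ge1$ is a zigzag
\begin{equation*}
Y_0\to Y_1\leftarrow Y_2\to\dotsb\leftarrow Y_{2n}
\end{equation*}
in the category of cospans $G\xrightarrow{g_i}Y_i\xleftarrow{x_i}X$, with $(Y_0,g_0,x_0)=(X,p,1)$ and $(Y_{2n},g_{2n},x_{2n})=(X,q,1)$.
Appending identities \defn{pads} a contraction to any greater length.

\begin{lemma}\label{lem:sifted}
A category is sifted iff it is nonempty, any two objects admit a cospan, and every graph has a contraction.
\end{lemma}
\begin{proof}
The conditions are clearly necessary.
Conversely, two cospans on $A,B$ map to cospans $(a,b)$ and $(a',b')$ with a common vertex.
A contraction $(Y_i,g_i,x_i)_i$ of $(a,a')$ gives a zigzag $(Y_i,g_i,x_ib)_i$ from $(a,b)$ to $(a',b)$.
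Likewise, a contraction of $(b,b')$ connects $(a',b)$ to $(a',b')$.
\end{proof}

Call a cone $A\leftarrow Q\to B$ over a cospan $A\to Z\leftarrow B$ \defn{split} if $Q\to A$ is a split monomorphism.
An \defn{obstruction from $Q$ to $Z$} consists of a cospan with vertex $Z$, a split cone over it with vertex $Q$, and a second cone over it, such that no cone receives a morphism of cones from both.
A category has \defn{eventual interpolation} if it contains no infinite sequence of obstructions, from $Q_n$ to $Z_n$ ($n\in\omega$), together with morphisms $Z_n\to Q_{n+1}$.
Repetitions are allowed in such a sequence.

\begin{example}\label{ex:interp}
In each of the following cases, $\cC$ has no obstructions at all.
\begin{enumerate}[label=(\alph*)]
\item $\cC$ has weak pullbacks. Both cones map to a weak pullback.
\item Every slice $\cC/Z$ has weak binary coproducts, as happens when $\cC$ has binary coproducts. A weak coproduct over $Z$ of the two vertices maps to $A$ and to $B$ over $Z$, extending the given legs.
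\item $\cC$ consists of the finitely presentable objects of a finitely accessible category with weak pullbacks. Write a weak pullback as a filtered colimit of objects of $\cC$; both cones factor through one stage.
\item Every morphism is monic. The leg $Q\to A$ of a split cone is then invertible, and the cone is a pullback.
\end{enumerate}
For instance, the nonzero finitely generated commutative rings satisfy (b), using tensor products.
In this category $\mathbb Z/2$ and $\mathbb Z/3$ have no coproduct.
The cospan $\mathbb Z\to\mathbb Z[x]\leftarrow\mathbb Z[x,y]$, where $y\mapsto0$, has no weak pullback, since one would surject onto the ring $\mathbb Z+y\mathbb Z[x,y]$, which is not finitely generated.
The full strength of the definition will be used in Theorem~\ref{thm:nonborel}.
\end{example}

\begin{lemma}\label{lem:inherit}
If $\cC$ has eventual interpolation, then so does $\El(\phi)$ for every presheaf $\phi$ on $\cC$.
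\end{lemma}
\begin{proof}
It is enough to see that the projection $\El(\phi)\to\cC$ preserves obstructions.
It preserves split cones.
Suppose that the projections of two cones over a cospan with vertex $(Z,z)$ map to a common cone $R$ in $\cC$.
Restricting $z$ along $R\to Z$ lifts $R$, its two legs, and the two morphisms into it to $\El(\phi)$.
\end{proof}

The next proof follows the two steps of \cite[\S\S2--3]{Che21}, namely shortening a zigzag and concatenating graphs.
The point is that each pullback taken there only has to receive two cones, one of which is split.

\begin{proposition}\label{prop:refl}
Let $\cD$ be sifted and have eventual interpolation.
There is an object $X_0$ such that, for every $X$ admitting a morphism from $X_0$, any finitely many graphs on $X$ are contained in a single reflexive graph on $X$.
\end{proposition}
\begin{proof}
If every object had a morphism to the source of an obstruction, we could recursively build a forbidden sequence.
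So there is an $X_0$ having no such morphism.
Let $X$ admit a morphism from $X_0$.

First consider one graph $p,q:G\rrto X$.
Call a cospan $G\xrightarrow{g}Y\xleftarrow{x}X$ \emph{reachable} if there are a span $X\xleftarrow{s}H\xrightarrow{t}Y$ and morphisms $r:X\to H$, $k:G\to H$ with
\begin{equation*}
sr=1,\qquad sk=p,\qquad tr=x,\qquad tk=g.
\end{equation*}
The cospan $(X,p,1)$ is reachable, with $H=X$.
Let $u:(Y,g,x)\to(Y',g',x')$ be a morphism of cospans.
If its domain is reachable, then so is its codomain, by composing $t$ with $u$.
Suppose instead that its codomain is reachable, via $(H,s,t,r,k)$.
Then $(X;r,x)$ and $(G;k,g)$ are cones over $H\xrightarrow{t}Y'\xleftarrow{u}Y$, and the first is split because $sr=1$.
There is no obstruction from $X$, so both map to a cone $H\xleftarrow{v}H'\xrightarrow{t'}Y$.
The span $(sv,t')$ shows that $(Y,g,x)$ is reachable.
Following a contraction, we find that $(X,q,1)$ is reachable.
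This says exactly that $G$ is contained in a reflexive graph.

Now let $p,q:G\rrto X$ and $s,t:H\rrto X$ be reflexive, with sections $r$ and $r'$.
Over $G\xrightarrow{q}X\xleftarrow{s}H$ we have the split cone $(G;1,r'q)$ and the cone $(H;rs,1)$.
Since $X_0$ maps to $G$, both map to a cone $G\xleftarrow{v}K\xrightarrow{w}H$.
The graph $(pv,tw)$ restricts to $(p,q)$ on $G$ and to $(s,t)$ on $H$.
It thus contains both, and in particular is reflexive.
The result follows by induction, starting from the identity graph.
\end{proof}

\section{Sifted colimits in the presence of interpolation}
\label{sec:main}

Call a presheaf \defn{$\kappa$-presented} if it is a coequalizer of two morphisms between $\kappa$-small coproducts of representables, and \defn{finitely presented} when $\kappa=\omega$.
The $\kappa$-presented presheaves are closed under $\kappa$-small colimits, since coproducts of representables are projective.
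Hence they include all objects of $\Sind_\kappa(\cC)$.
The hom-functor of a finitely presented presheaf preserves filtered colimits.

We need two standard facts, which we prove in a form allowing large $\cC$ and cardinality bounds.
The first is part of \cite[2.6]{AR01} for small $\cC$.
The second is a version of a criterion familiar from module theory \cite{Len83}.

\begin{lemma}\label{lem:elements}
If $\phi\in\Sind(\cC)$, then $\El(\phi)$ is sifted.
\end{lemma}
\begin{proof}
For objects $A_1,\dots,A_n$, with $n\ge0$, consider the canonical map
\begin{equation*}
\int^{Z}\phi(Z)\times\prod_i\cC(A_i,Z)\longrightarrow\prod_i\phi(A_i).
\end{equation*}
It is bijective for representable $\phi$, and both sides preserve sifted colimits in $\phi$.
So it is bijective for $\phi\in\Sind(\cC)$.
Its fibre over $(a_i)_i$ is the set of connected components of the category of cocones on the objects $(A_i,a_i)$ of $\El(\phi)$.
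\end{proof}

\begin{lemma}\label{lem:factor}
Let $\kappa\le\infty$ be uncountable regular, $\phi$ a $\kappa$-presented presheaf, and $\mathcal A$ a class of finitely presented presheaves.
If every morphism from a finitely presented presheaf to $\phi$ factors through a member of $\mathcal A$, then $\phi$ is a $\kappa$-small directed colimit of members of $\mathcal A$.
\end{lemma}
\begin{proof}
The finite parts of a presentation express $\phi$ as a colimit of finitely presented presheaves $P_i$ over a $\kappa$-small directed poset $I$.
Replacing $I$ by $I\times\omega$, we may assume that it has no maximal element.
Factor each $P_i\to\phi$ through some $U_i\in\mathcal A$.
Since $U_i$ and $P_i$ are finitely presented, there are $j(i)>i$ and a morphism $U_i\to P_{j(i)}$ over $\phi$ such that $P_i\to U_i\to P_{j(i)}$ is the transition morphism.

Put $i\prec i'$ if $j(i)\le i'$.
This is a directed strict partial order on $I$, and the composites
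\begin{equation*}
U_i\to P_{j(i)}\to P_{i'}\to U_{i'}\qquad(i\prec i')
\end{equation*}
form a diagram over $\phi$.
Every element of $\phi$ comes from some $P_i$, hence from $U_i$.
Two elements of $U_i$ with the same image in $\phi$ become equal in $P_{i'}$ for some $i'\ge j(i)$, hence in $U_{i'}$.
So $\phi$ is the colimit of this diagram.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:main}
Let $\cC$ have eventual interpolation.
For every regular $\omega\le\kappa\le\infty$, the restricted Yoneda embedding $\Sind_\kappa(\cC)\to[\Rec(\cC)^\op,\Set]$ induces an equivalence
\begin{equation*}
\Sind_\kappa(\cC)\simeq\Ind_\kappa(\Rec(\cC)).
\end{equation*}
Moreover, $\Sind_\omega(\cC)=\Rec(\cC)$, and every object of this category is the coequalizer of a single reflexive graph of representables.
\end{theorem}
\begin{proof}
Let $\mathcal A$ be the class of coequalizers of reflexive graphs of representables, so that $\mathcal A\subseteq\Rec(\cC)\subseteq\Sind_\omega(\cC)$.
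Let $\phi\in\Sind_\kappa(\cC)$.
By Lemmas~\ref{lem:inherit} and~\ref{lem:elements}, Proposition~\ref{prop:refl} applies to $\El(\phi)$ and yields an object $X_0$.
We use the same letter for an object of $\El(\phi)$ and its projection to $\cC$.

We claim that every $P\to\phi$ with $P$ finitely presented factors through a member of $\mathcal A$.
Present $P$ by generators $\yo X_1,\dots,\yo X_n$ and finitely many relations, each a span $X_i\leftarrow G\to X_{i'}$.
The morphism $P\to\phi$ lifts these objects and spans to $\El(\phi)$.
Choose there an object $X$ and morphisms $X_i\to X$ for $0\le i\le n$.
The relations become graphs on $X$, and these are contained in one reflexive graph $H\rrto X$ of $\El(\phi)$.
Let $\pi:\yo X\to U$ be the coequalizer of $\yo H\rrto\yo X$.
The morphism $\yo X\to\phi$ descends to $\rho:U\to\phi$, since $H$ is a graph in $\El(\phi)$.
The composites $\yo X_i\to\yo X\to U$ respect the relations, so they induce $\iota:P\to U$.
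Then $\rho\iota$ is the given morphism, which proves the claim.

If $\kappa$ is uncountable, Lemma~\ref{lem:factor} now shows that $\phi$ is a $\kappa$-small directed colimit of members of $\mathcal A$.

If $\kappa=\omega$, apply the construction to the identity of $P=\phi$, so that $\rho\iota=1$.
Choose $e:X\to X$ with $\pi\circ\yo e=\iota\rho\pi$.
Then $\rho\pi\circ\yo e=\rho\pi$, so $(e,1)$ is a graph on $X$ in $\El(\phi)$.
Since $\rho$ is the coequalizer of $\iota\rho$ and $1_U$, the morphism $\rho\pi$ is the joint coequalizer of $H$ and $(e,1)$.
It is therefore the coequalizer of any reflexive graph on $X$ in $\El(\phi)$ containing these two, and Proposition~\ref{prop:refl} provides one.
Thus $\phi\in\mathcal A$, which proves the last assertion.

Finally, we use the recognition theorem \cite[5.62]{Kel82}: a category with colimits of a given class is the free cocompletion of a full subcategory under them, provided that the subcategory generates it under these colimits and the hom-functors of its objects preserve them.
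For $\kappa$-small filtered colimits and $\Rec(\cC)\subseteq\Sind_\kappa(\cC)$, we have just proved the first condition.
The second holds because the objects of $\Rec(\cC)$ are finitely presented.
\end{proof}

To pass from presheaves to actual colimits, we use the following standard consequence of the cocontinuity of weighted colimits in the weight; see \cite[3.23]{Kel82}, \cite[\S4]{Che21}.

\begin{lemma}\label{lem:transfer}
Let $\Phi$ be a class of shapes, and let $F:\cJ\to\cC$ be a diagram such that $\colim\yo F$ lies in the closure of the representables under $\Phi$-colimits.
If $\cE$ has $\Phi$-colimits, then $GF$ has a colimit for every $G:\cC\to\cE$, and every functor on $\cE$ preserving $\Phi$-colimits preserves it.
\qed
\end{lemma}

\begin{corollary}\label{cor:main}
Let $\omega\le\kappa\le\infty$ be regular, and let $\cC$ have eventual interpolation, reflexive coequalizers and $\kappa$-small filtered colimits.
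Then $\cC$ has $\kappa$-small sifted colimits, and a functor on $\cC$ preserves them as soon as it preserves the former two kinds of colimits.
For $\kappa=\omega$, the assumptions on filtered colimits may be dropped.
\qed
\end{corollary}

\section{Universal countable sifted categories}
\label{sec:shapes}

Every countable filtered category receives a final functor from $\omega$.
In this section we find the corresponding shapes for sifted categories.
Recall that $F:\cS\to\cD$ is \defn{final} if each $c\downarrow F$ is connected, and that restriction along such an $F$ does not change colimits.

For $m,f\in\omega^\omega$, write $m\le^*f$ if $m(k)\le f(k)$ for all but finitely many $k$.
A family $\mathcal F\subseteq\omega^\omega$ is \defn{dominating} if every $m\in\omega^\omega$ satisfies $m\le^*f$ for some $f\in\mathcal F$.
The least size of such a family is the \defn{dominating number} $\dd$, which is uncountable by diagonalization; see \cite[\S2]{Bla10}.
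Let $\mathcal N$ be the set of nondecreasing functions $\omega\to\omega\setminus\{0\}$.
It contains a dominating family of size $\dd$.

Given $f\in\mathcal N$, we define finite quivers with relations $\Gamma_0\subseteq\Gamma_1\subseteq\dotsb$ in the manner of the small object argument.
The quiver $\Gamma_0$ has one vertex $t_0$ and no edges.
To obtain $\Gamma_{k+1}$, adjoin the following to $\Gamma_k$.
\begin{enumerate}[label=(\arabic*)]
\item For each pair of parallel paths $p,q:G\rrto X$ in $\Gamma_k$, possibly empty, a \defn{formal contraction} of length $n=f(k)$.
This consists of new vertices $Y_i$ and edges $g_i:G\to Y_i$, $x_i:X\to Y_i$ for $0<i<2n$, new edges $X=Y_0\to Y_1\leftarrow\dotsb\leftarrow Y_{2n}=X$, and the relations saying that these form a contraction of $(p,q)$.
\item A vertex $t_{k+1}$, with one edge into it from each vertex of $\Gamma_k$.
\item A vertex $e_k$, with two edges $e_k\rrto t_{k+1}$.
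\end{enumerate}
Every new edge ends at a new vertex, and no two of the new edges between new vertices are composable.
Consequently,
\begin{equation}\label{eq:paths}
\text{a path contains at most two edges of each $\Gamma_{k+1}\setminus\Gamma_k$.}
\end{equation}
By induction, each $\Gamma_k$ is indeed finite, with finitely many paths.
Let $\cS_f$ be the category presented by $\bigcup_k\Gamma_k$.
It is countable, and it is sifted by (1), (2) and Lemma~\ref{lem:sifted}.

\begin{proposition}\label{prop:universal}
For every countable sifted category $\cD$, there is $m\in\mathcal N$ such that a final functor $\cS_f\to\cD$ exists whenever $f\in\mathcal N$ and $m\le^*f$.
\end{proposition}
\begin{proof}
We first make all the necessary choices in $\cD$, without reference to $f$.
List the objects of $\cD$ as $(c_k)_{k\in\omega}$.
List the triples consisting of a natural number and a graph in $\cD$ as $(i_k,p_k,q_k)_{k\in\omega}$, with each triple occurring infinitely often.
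We construct finite sets $O_k$ of objects, finite sets $M_k$ of morphisms between them, and objects $d_k\in O_k$.
Start with any $d_0$, and $O_0=\{d_0\}$, $M_0=\{1_{d_0}\}$.
At stage $k$, proceed as follows.
\begin{enumerate}[label=(\arabic*$'$)]
\item Let $W_k$ be the finite set of composites of at most $2k$ members of $M_k$, including the identities of $O_k$.
Choose a contraction of each parallel pair in $W_k$.
Let $m(k)$ be an upper bound for their lengths and for the earlier values of $m$.
\item Choose $d_{k+1}$ and morphisms $\gamma_{k,z}:z\to d_{k+1}$ for $z\in O_k\cup\{c_k\}$.
Put $\delta_k=\gamma_{k,d_k}$.
\item If $i_k\le k$ and $(p_k,q_k)$ is a graph on $d_{i_k}$, let $(a_k,b_k)$ be its composite with $\delta_k\dotsm\delta_{i_k}$.
Otherwise let $a_k=b_k=1_{d_{k+1}}$.
\end{enumerate}
Form $O_{k+1}$ and $M_{k+1}$ by adding to $O_k$ and $M_k$ all objects and morphisms occurring in these contractions, in the $\gamma_{k,z}$ and in $(a_k,b_k)$, together with identities.

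Now suppose that $f(k)\ge m(k)$ for $k\ge j$.
Then $f(j+k)\ge m(j+k)\ge m(k)$ for all $k$.
We define $F$ on $\Gamma_{j+k}$ by recursion on $k$, respecting the relations and taking vertices to $O_k$, edges to $M_k$, and $t_{j+k}$ to $d_k$.
Send all of $\Gamma_j$ to $d_0$ and its identity.
Given $F$ on $\Gamma_{j+k}$, every path of $\Gamma_{j+k}$ is sent into $W_k$, by \eqref{eq:paths}.
We may therefore send the new formal contraction of each $(p,q)$ to the contraction of $(Fp,Fq)$ chosen at stage $k$, padded to length $f(j+k)$.
Send the edge $v\to t_{j+k+1}$ from each vertex $v$ of $\Gamma_{j+k}$ to $\gamma_{k,Fv}$, and send $e_{j+k}\rrto t_{j+k+1}$ to $(a_k,b_k)$.
This defines a functor $F:\cS_f\to\cD$.

Each $c\downarrow F$ is nonempty by (2$'$).
By (2), any two of its objects map to objects $(t_{j+i},p)$ and $(t_{j+i},q)$ with the same $i$, where $p,q:c\rrto d_i$.
Choose $k\ge i$ with $(i_k,p_k,q_k)=(i,p,q)$.
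Then
\begin{equation*}
(t_{j+i},p)\to(t_{j+k+1},a_k)\leftarrow(e_{j+k},1_c)\to(t_{j+k+1},b_k)\leftarrow(t_{j+i},q)
\end{equation*}
is a zigzag in $c\downarrow F$.
So $F$ is final.
\end{proof}

To show that the growth of $f$ matters, we attach growth rates to any sifted category $\cS$.
Choose a contraction of each graph in $\cS$.
For a graph $(p,q)$ on $s$, define finite sets of morphisms with domain $s$ by
\begin{align*}
V_0&:=\{1_s\},\\
V_{k+1}&:=\{x_iv \mid v\in V_k,\ \text{$(Y_i,g_i,x_i)$ a term of the chosen contraction of $(vp,vq)$}\}.
\end{align*}
Let $\mu_{p,q}(k)$ be the greatest length of the chosen contraction of $(vp,vq)$ for $v\in V_k$.
We call the functions $\mu_{p,q}\in\omega^\omega$ the \defn{moduli} of $\cS$ for this choice of contractions.

\begin{lemma}\label{lem:moduli}
Contractions in $\cS_f$ can be chosen so that each modulus is bounded by $k\mapsto f(j+k)$ for some $j$.
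\end{lemma}
\begin{proof}
Let the rank of a graph $(p,q)$ be the least $j$ such that $p$ and $q$ are represented by paths in $\Gamma_j$.
Choose the formal contraction of two such paths adjoined in $\Gamma_{j+1}$.
It has length $f(j)$, and the graphs $(x_ip,x_iq)$ have rank at most $j+1$.
By induction, $(vp,vq)$ has rank at most $j+k$ for $v\in V_k$.
The bound follows since $f$ is nondecreasing.
\end{proof}

\section{Sets labelled by intervals}
\label{sec:intervals}

Fix a strictly decreasing sequence $\eps=(\eps_k)_k$ of positive rationals tending to $0$.
An object of the category $\cK=\cK_\eps$ is a set $X$ with a \defn{radius} $r(X)\in\{0,\eps_0,\eps_1,\dots\}$ and a function $h:X\to\mathbb R$.
Each $a\in X$ thus has a \defn{centre} $h(a)$ and an interval
\begin{equation*}
I(a):=[h(a)-r(X),\,h(a)+r(X)].
\end{equation*}
There are no morphisms $X\to Y$ unless $r(X)\ge r(Y)$.
In that case, the morphisms are the functions $u$ with $I(ua)\subseteq I(a)$ for all $a$, or equivalently
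\begin{equation}\label{eq:move}
|h(ua)-h(a)|\le r(X)-r(Y).
\end{equation}
The labels are ordered as in the poset of formal balls of \cite{EH98}.
Grading the objects by natural numbers, so that sifted diagrams of bounded grade degenerate, is also a feature of Kawase's example \cite{Kaw26}.
What is specific to $\cK$ is that a short zigzag among objects of small radius cannot move a centre very far.

Let $F:\cS\to\cK$ be a sifted diagram.
Write $r_s=r(Fs)$, and $ua$ for $F(u)(a)$.
Call two elements of the sets $Fs$ \defn{equivalent} if they have the same image in the colimit of the underlying sets.

\begin{lemma}\label{lem:estimates}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $p,q:s\rrto t$ have a contraction $(Y_i,g_i,x_i)_i$ of length $n$, and let $w\in Fs$.
Then $|h(pw)-h(qw)|\le2nr_t$.
Moreover, $h(pw)=h(qw)$ unless $r_{Y_i}<r_t$ for some $i$.
\item If $a\in Fs$ and $b\in Fs'$ are equivalent, there are $c:s\to t$, $c':s'\to t$ and elements $ca=z_0,z_1,\dots,z_l=c'b$ of $Ft$, such that each $(z_{i-1},z_i)$ has the form $(p_iw_i,q_iw_i)$ for a graph $(p_i,q_i)$ on $t$.
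\end{enumerate}
\end{lemma}
\begin{proof}
(a) The morphisms of the contraction link the elements $pw=g_0w,\dots,g_{2n}w=qw$.
By \eqref{eq:move}, consecutive centres differ by at most $|r_{Y_i}-r_{Y_{i+1}}|$.
All of these radii lie in $[0,r_t]$, because of the morphisms $x_i:t\to Y_i$.

(b) Take a zigzag of elements $a=a_0,\dots,a_l=b$ with $a_i\in Fs_i$.
Choose morphisms $c_i:s_i\to t$ into a common object, and put $z_i=c_ia_i$.
If $a_i=ua_{i-1}$, use the graph $(c_{i-1},c_iu)$ and $w_i=a_{i-1}$.
The case $a_{i-1}=ua_i$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
The diagram $F$ has a colimit if $r=\inf_sr_s$ is attained, or if the intervals of any two equivalent elements meet.
In all other cases, it has no cocone.
\end{lemma}
\begin{proof}
A cocone sends equivalent elements $a,b$ to a single element, whose interval lies in $I(a)\cap I(b)$.
This proves the last claim.

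For an equivalence class $\alpha$, put $I(\alpha)=\bigcap_{a\in\alpha}I(a)$.
If every $I(\alpha)$ is an interval of radius $r$, then the set of classes, with these intervals and radius $r$, is a colimit of $F$.
Indeed, it is the vertex of a cocone, and any other cocone has radius at most $r$ and sends $\alpha$ to an element whose interval lies in $I(\alpha)$.

Suppose that $r$ is attained.
Since $\cS$ has cospans, every element maps to an element of some $Fs$ with $r_s=r$.
Let $a,b$ be equivalent elements of such objects.
In Lemma~\ref{lem:estimates}(b) we then have $r_t=r$, so all the $z_i$ have the same centre by part (a), and $h(a)=h(b)$ by \eqref{eq:move}.
So each $I(\alpha)$ has radius $r$.

If $r$ is not attained, then $r=0$, and each class has members with arbitrarily short intervals.
Compact intervals which meet pairwise have a common point.
So under the second hypothesis, each $I(\alpha)$ is a single point.
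\end{proof}

\begin{proposition}\label{prop:exist}
The category $\cK$ has all colimits of shape $\cS$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\cS$ is sifted and has finitely many objects;
\item $\cS$ is filtered;
\item $\cS$ is sifted and, for some choice of contractions, every modulus $\mu$ satisfies $\liminf_k\mu(k)\eps_k=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F:\cS\to\cK$.
By Lemma~\ref{lem:dichotomy}, we may assume that $\inf_sr_s$ is not attained, and so equals $0$.
This disposes of (a).

Let $(p,q)$ be a graph in $\cS$ and $w$ an element over its domain.
For each morphism $v$ out of its codomain, put $\Delta(v)=|h(vpw)-h(vqw)|$.
We claim that
\begin{equation}\label{eq:inf}
\inf_v\Delta(v)=0.
\end{equation}
In case (b), take a $v$ coequalizing $p$ and $q$.
In case (c), we may suppose that $\Delta$ never vanishes.
We choose $v_k\in V_k$ whose codomain has radius at most $\eps_k$, starting with the identity $v_0$.
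As $\Delta(v_k)\ne0$, Lemma~\ref{lem:estimates}(a) gives a term $Y_i$ of the chosen contraction of $(v_kp,v_kq)$ whose radius is less than $\eps_k$, hence at most $\eps_{k+1}$.
Put $v_{k+1}=x_iv_k$.
The same lemma gives $\Delta(v_k)\le2\mu_{p,q}(k)\eps_k$ for all $k$, which proves \eqref{eq:inf}.

Now let $a,b$ be equivalent, and take the data of Lemma~\ref{lem:estimates}(b).
These data can be pushed forward along any morphism out of $t$, without changing $l$.
Given $\delta>0$, first push forward so that $r_t\le\delta$.
Then, for $i=1,\dots,l$ in turn, use \eqref{eq:inf} to push forward so that $|h(z_{i-1})-h(z_i)|\le\delta$.
By \eqref{eq:move}, the steps after the $i$th together move each centre by at most $\delta$.
At the end, consecutive centres therefore differ by at most $3\delta$.
Since $h(z_0)\in I(a)$ and $h(z_l)\in I(b)$, these two intervals are at distance at most $3l\delta$.
As $\delta$ was arbitrary, they meet, and Lemma~\ref{lem:dichotomy} applies.
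\end{proof}

Let $\cD_\eps\subseteq\cK$ be the countable full subcategory of objects with positive radius, rational centres, and underlying set $\{0,\dots,n-1\}$ for some $n\in\omega$.
We tacitly identify other finite sets with sets of this form.

\begin{proposition}\label{prop:nococone}
The category $\cD_\eps$ is sifted, and its inclusion into $\cK$ has no cocone.
\end{proposition}
\begin{proof}
Let $A,B\in\cD_\eps$.
Let $E$ be the disjoint union of their underlying sets, with the centres $h_0:E\to\mathbb Q$ of $A$ and $B$.
For each positive radius $\rho\le\min(r(A),r(B))$, we get an object $E(0,\rho)$ with centres $h_0$, and the two inclusions make it a cospan on $A,B$.
These cospans are connected to one another by the identity function.

Let $A\to Z\leftarrow B$ be any cospan in $\cD_\eps$, with $r(Z)=\eps_n$.
Let $u:E\to Z$ be the induced function, and put $h_1=hu$.
For rational $\tau\in[0,1]$ and $\rho\in\{\eps_n,\eps_{n+1}\}$, let $E(\tau,\rho)$ be the set $E$ with radius $\rho$ and centres $h_\tau=(1-\tau)h_0+\tau h_1$.
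On $A$ we have
\begin{equation*}
|h_\tau-h_0|\le|h_1-h_0|\le r(A)-\eps_n\le r(A)-\rho,
\end{equation*}
and similarly on $B$.
So $E(\tau,\rho)$ is a cospan on $A,B$, and $u:E(1,\eps_n)\to Z$ is a morphism of cospans.
Choose $N$ with $\eps_0/N\le\eps_n-\eps_{n+1}$.
Since $|h_1-h_0|\le\eps_0$, the identity function gives morphisms of cospans
\begin{equation*}
E(\tfrac iN,\eps_n)\to E(\tfrac iN,\eps_{n+1})\leftarrow E(\tfrac{i+1}N,\eps_n)\qquad(0\le i<N).
\end{equation*}
Thus $Z$ is connected to $E(0,\eps_n)$, and $\cD_\eps$ is sifted.

For the second claim, let $A$ have one element, with interval $[-\eps_0,\eps_0]$.
Choose $\eps_n<\eps_0/2$, and let $Z$ have radius $\eps_n$ and two elements, with centres $\pm(\eps_0-\eps_n)$.
Both functions $A\to Z$ are morphisms.
So the two elements of $Z$ are equivalent, although their intervals are disjoint.
\end{proof}

\begin{corollary}\label{cor:functor}
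There is a functor between categories with sifted colimits which preserves colimits of all the shapes in Proposition~\ref{prop:exist}, but not those of shape $\cD_\eps$.
\end{corollary}
\begin{proof}
Let $\cK^+$ be $\cK$ with a new terminal object $\top$ freely adjoined.
Colimits in $\cK$ remain colimits in $\cK^+$.
A diagram which involves $\top$, or which lies in $\cK$ and has no cocone there, has colimit $\top$.
So $\cK^+$ has sifted colimits, by Lemma~\ref{lem:dichotomy}.
By Propositions~\ref{prop:exist} and~\ref{prop:nococone}, the functor $\cK^+\to\{0<1\}$ sending only $\top$ to $1$ is as required.
\end{proof}

\begin{remark}
Neither equalizers nor products alone can replace the hypothesis of Corollary~\ref{cor:main}.
For equalizers, $\cK$ is a counterexample, since they are computed in $\cK$ as in $\Set$.

For products, form $\cK'$ by adjoining to $\cK$ a poset $P=\{\top_1<\top_3>\top_2\}$, with one morphism from each object of $\cK$ to each $\top_i$.
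Then $\cK'$ has filtered colimits and reflexive coequalizers, since a sifted diagram meeting $P$ has its largest value in $P$ as colimit.
Let $\cE$ be the free completion of $\cK'$ under small products.
It has colimits of the same shapes: the colimit of a diagram $s\mapsto\prod_{i\in I_s}X_{s,i}$ of formal products is the product of the objects $\colim_sX_{s,i_s}$ over $(i_s)_s\in\lim_sI_s$.
If $\cD_\eps$ had a colimit in $\cE$, each connected component of its category of cocones in $\cK'$ would have an initial object.
But that category of cocones is $P$.
\end{remark}

\section{Sifted colimits in arbitrary categories}
\label{sec:general}

The two preceding sections combine to give the second main result.

\begin{theorem}\label{thm:general}
For $\mathcal F\subseteq\mathcal N$, call a colimit an $\mathcal F$-colimit if its shape is $\cS_f$ for some $f\in\mathcal F$.
The following are equivalent:
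\begin{enumerate}[label=(\roman*)]
\item $\mathcal F$ is dominating;
\item every countable sifted category receives a final functor from some $\cS_f$ with $f\in\mathcal F$;
\item for every category $\cC$ and uncountable regular $\kappa\le\infty$, each object of $\Sind_\kappa(\cC)$ is a $\kappa$-small directed colimit of $\mathcal F$-colimits of representables;
\item every category with filtered colimits and $\mathcal F$-colimits has sifted colimits;
\item every functor between categories with sifted colimits which preserves filtered colimits and $\mathcal F$-colimits preserves sifted colimits.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\implies$(ii) is Proposition~\ref{prop:universal}.

(ii)$\implies$(iii).
By \cite[\S4]{Che21}, for uncountable regular $\kappa$, every $\phi\in\Sind_\kappa(\cC)$ is of the form $\colim\yo F$ for a single $\kappa$-small sifted diagram $F:\cJ\to\cC$.
We make the usual reduction to countable shapes (compare \cite[4.8(2)]{AR01}).
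Fix an object of $\cJ$, a cospan on each pair of objects, and a contraction of each graph.
For a finite set $\sigma$ of morphisms, let $\cJ_\sigma$ be the least subcategory containing $\sigma$ and the fixed object and closed under these choices.
It is countable, and sifted by Lemma~\ref{lem:sifted}.
The sets $\sigma$ form a $\kappa$-small directed poset, and the $\cJ_\sigma$ increase with $\sigma$ and have union $\cJ$.
Hence $\phi\cong\colim_\sigma\colim(\yo F|\cJ_\sigma)$.
By (ii), each inner colimit is an $\mathcal F$-colimit of representables.

(iii) implies (iv) and (v) by Lemma~\ref{lem:transfer}.

Finally, suppose that (i) fails.
Then there is $b\in\omega^\omega$ such that, for each $f\in\mathcal F$, we have $f(n)<b(n)$ for infinitely many $n$.
Increasing $b$, we may assume that $b\in\mathcal N$.
Put
\begin{equation*}
\eps_k=\frac1{(k+1)\,b(2k)}.
\end{equation*}
Let $f\in\mathcal F$, and let $\mu$ be a modulus of $\cS_f$, with $j$ as in Lemma~\ref{lem:moduli}.
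For infinitely many $k\ge j$,
\begin{equation*}
\mu(k)\le f(j+k)<b(j+k)\le b(2k).
\end{equation*}
So $\liminf_k\mu(k)\eps_k=0$.
By Propositions~\ref{prop:exist} and~\ref{prop:nococone}, $\cK_\eps$ violates (iv), and the functor of Corollary~\ref{cor:functor} violates (v).
\end{proof}

The lower bound does not depend on our choice of shapes.

\begin{theorem}\label{thm:lower}
Let $\mathcal S$ be a set of sifted categories having fewer than $\dd$ morphisms in total.
Let $\Phi$ consist of $\mathcal S$, all filtered categories, and all sifted categories with finitely many objects.
Then some category has $\Phi$-colimits but lacks a countable sifted colimit.
Likewise, some functor between categories with sifted colimits preserves $\Phi$-colimits but not countable sifted colimits.
\end{theorem}
\begin{proof}
Choose contractions in each member of $\mathcal S$.
There are fewer than $\dd$ graphs in all, so the moduli do not form a dominating family.
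Take $b\in\mathcal N$ exceeding each of them infinitely often, and put $\eps_k=1/((k+1)b(k))$.
Then $\liminf_k\mu(k)\eps_k=0$ for every modulus $\mu$.
Now apply Propositions~\ref{prop:exist} and~\ref{prop:nococone} and Corollary~\ref{cor:functor}.
\end{proof}

Say that a set of sifted categories \defn{generates} if every category with filtered colimits and colimits of these shapes has all sifted colimits.

\begin{corollary}\label{cor:d}
The least size of a generating set of countable sifted categories is $\dd$.
The least cardinality of a single sifted category which generates is also $\dd$.
Indeed, there is a sifted category $\cS$ of cardinality $\dd$ such that, for every $\cC$, each object of $\Sind(\cC)$ is a directed colimit of $\cS$-shaped colimits of representables.
\end{corollary}
\begin{proof}
Both lower bounds follow from Theorem~\ref{thm:lower}, as $\dd$ is uncountable.
Take a dominating $\mathcal F\subseteq\mathcal N$ of size $\dd$.
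The categories $\cS_f$ with $f\in\mathcal F$ generate, by Theorem~\ref{thm:general}.

Let $\cS\subseteq\prod_{f\in\mathcal F}\cS_f$ consist of the objects and morphisms all but finitely many of whose coordinates are $t_0$ and $1_{t_0}$, respectively.
It has cardinality $\dd$.
It is a directed union of finite products of sifted categories, hence is sifted.
For each $f\in\mathcal F$, it is the product of $\cS_f$ with a connected category, so the projection $\cS\to\cS_f$ is final.
Every $\mathcal F$-colimit is therefore an $\cS$-shaped colimit, and Theorem~\ref{thm:general} applies.
\end{proof}

We end by returning to reflexive coequalizers.
Code a countably infinite category by a composition relation on $\omega$, regarded as its set of morphisms, and hence by a point of $2^{\omega^3}$.
We use two facts from descriptive set theory.
The models of a sentence of $L_{\omega_1\omega}$ form a Borel set, and the well-founded trees on $\omega$ do not form an analytic set \cite[\S16.C, \S27.A]{Kec95}.

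\begin{theorem}\label{thm:nonborel}
The set of codes of categories satisfying \eqref{eq:decomp} with $\kappa=\infty$ is not analytic.
In particular, no first-order theory of categories, and no sentence of $L_{\omega_1\omega}$, characterizes this property, even among countable categories.
\end{theorem}
\begin{proof}
Take $\eps_k=2^{-k}$.
For a nonempty tree $T\subseteq\omega^{<\omega}$, define $\cC_T$ as follows.
Its objects are the pairs $(t,X)$ with $t\in T$ and $X\in\cD_\eps$ of radius $\eps_{|t|}$.
The morphisms $(t,X)\to(t',X')$ are the morphisms $X\to X'$ if $t$ is an initial segment of $t'$, and there are none otherwise.
Each $\cC_T$ is an infinite subcategory of the countable category $\cC_{\omega^{<\omega}}$, and whether it contains a given morphism depends on whether $T$ contains a given node.
Listing its morphisms in the order of a fixed enumeration thus assigns it a code which is a Borel function of $T$.
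It suffices to show that $\cC_T$ satisfies \eqref{eq:decomp} iff $T$ is well-founded.

Suppose that $T$ is well-founded.
A cospan whose three objects lie over one node has a pullback in $\cC_T$.
Indeed, its legs preserve centres, and we may take the pullback of sets, over the same node and with the induced centres.
Consequently, in an obstruction from $(t,Q)$ to $(t',Z)$, the node $t'$ properly extends $t$.
A forbidden sequence of obstructions would thus give an infinite branch.
So $\cC_T$ has eventual interpolation, and Theorem~\ref{thm:main} applies.

Suppose that $T$ has an infinite branch $\beta$.
Define $F:\cD_\eps\to\cC_T$ by $FX=(\beta|n,X)$, where $r(X)=\eps_n$, and let $G:\cC_T\to\cK_\eps$ be the projection.
Then $\colim\yo F\in\Sind(\cC_T)$, and $GF$ is the inclusion, which has no colimit by Proposition~\ref{prop:nococone}.
But $\cK_\eps$ has filtered colimits and reflexive coequalizers by Proposition~\ref{prop:exist}.
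By Lemma~\ref{lem:transfer}, $\colim\yo F$ is not in the closure of the representables under these colimits, and \eqref{eq:decomp} fails.
\end{proof}

\end{document}
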